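# Degree-independent stabilization and optimal hp error estimates for virtual elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hp error estimate of Beirão da Veiga, Chernov, Mascotto and Russo assumes a stabilization whose constants do not depend on the degree $p$. For the explicit stabilizations analysed so far, the proved constants deteriorate with $p$. We give an explicit stabilization with $p$-independent constants on star-shaped polygons, with no condition on the number or length of the edges. The optimal hp estimate then holds unconditionally, and we extend it to polyhedral meshes. On regular polygonal meshes, the error is equivalent to the best discontinuous polynomial approximation, up to data oscillation and uniformly in $p$. We also prove that a standard "dofi-dofi" scheme is stable uniformly in $p$ on convex polygons with angles bounded away from $\pi$.

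## 1. Setting and known results

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a Lipschitz polygon or polyhedron of diameter at most 1. Let $u\in H^1_0(\Omega)$ solve $-\Delta u=f\in L^2(\Omega)$. Consider a conforming mesh of cells $K$ with diameters $h_K\le h$. Hanging nodes count as vertices. For a fixed $\gamma\in(0,1)$ we use three conditions.

- **(D1)** $K$ is star-shaped with respect to a ball of radius $\gamma h_K$.
- **(D2)** Every edge of $K$ has length at least $\gamma h_K$.
- **(DF)** If $d=3$, every face of $K$ is star-shaped with respect to a disc of radius $\gamma h_K$.

For $d=2$ we assume only (D1), unless stated otherwise. For $d=3$ we assume all three. Constants in $\lesssim$ and $\simeq$ depend only on $\gamma$ and on any Sobolev index involved.

Let $p\ge1$. For $d=2$ we use the standard space
$$V(K)=\{v\in H^1(K):\ \Delta v\in\mathbb P_{p-2},\ v|_{\partial K}\text{ is continuous and edgewise in }\mathbb P_p\}.$$
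Its degrees of freedom $\chi_i$ are the values at the Gauss–Lobatto nodes of the edges and the moments $|K|^{-1}(v,m_\alpha)_K$. Here $\{m_\alpha\}$ is any basis of $\mathbb P_{p-2}$ with $\|m_\alpha\|_K^2\le|K|$, for example the scaled monomials. For $d=3$, the space $V(K)$ is defined in Section 7. The global space is $V_h\subset H_0^1(\Omega)$.

Let $\Pi^0_n$ be the $L^2$ projection onto $\mathbb P_n$, with $\Pi^0_{-1}=0$. Let $\Pi$ be the $H^1(K)$-seminorm projection onto $\mathbb P_p$. As in [1], it preserves the mean over $K$ if $p\ge2$, and the mean $\bar v$ over $\partial K$ if $p=1$. Put
$$Gv=\Pi^0_{p-1}\nabla v .$$
Integration by parts computes $\Pi v$ and $Gv$ from the degrees of freedom. Given a symmetric form $S^K$, set
$$a_h^K(v,w)=(\nabla\Pi v,\nabla\Pi w)_K+S^K(v-\Pi v,\,w-\Pi w).$$
The discrete solution $u_h\in V_h$ satisfies $\sum_Ka_h^K(u_h,v)=\ell_h(v)$ for all $v\in V_h$. The load is $\ell_h(v)=\sum_K(\Pi^0_{p-2}f,v)_K$ for $p\ge2$, and $\ell_h(v)=\sum_K(f,\bar v)_K$ for $p=1$.

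The stability condition is
$$c_0|v|_{1,K}^2\le S^K(v,v)\le c_1|v|_{1,K}^2\qquad\text{for } v\in V(K)\cap\ker\Pi. \tag{S}$$
We call $S^K$ *robust* if $c_0$ and $c_1$ depend only on $\gamma$.

**Previous results.**

- The main theorem of [1] is $|u-u_h|_1\le Ch^{\min(p,k)}p^{-k}\|u\|_{k+1}$, for $d=2$ and meshes without small edges. It **assumes** that $c_0,c_1$ are independent of $p$. No such stabilization is exhibited there.
- The best bounds I know for an explicit stabilization of $V(K)$ are those of [2]. They are $c_0\gtrsim p^{-5}$, with $c_1\lesssim1$ on convex cells and $c_1\lesssim p^{2(1-\pi/\omega)}$ on cells with largest angle $\omega>\pi$. The resulting error bound loses a power of $p$. The survey [3] records this lack of robustness.
- Chernov and Mascotto [4] obtain a $p$-independent stabilization for *harmonic* virtual elements. These have no interior moments and treat only $f=0$.
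- Small edges and polyhedra are treated for fixed $p$ in [5, 6]. Degree-robust *a posteriori* bounds, for a modified error measure, are proved in [7].

## 2. New results

Define
$$[v,w]=\int_{\partial K}\int_{\partial K}\frac{(v(x)-v(y))(w(x)-w(y))}{\operatorname{dist}(x,y)^d},\qquad [v]^2=[v,v].$$
The distance is the arclength distance for $d=2$ and the Euclidean distance for $d=3$. This form involves only the trace, which is a known piecewise polynomial.

**Theorem 1.** The form $S_\star^K(v,w)=(Gv,Gw)_K+[v,w]$ is robust. More generally,
$$|v|_{1,K}^2\simeq\|Gv\|_K^2+[v]^2\qquad\text{for all }v\in H^1(K)\text{ with }\Delta v\in\mathbb P_{p-2}.$$

**Theorem 2.** Let $d=2$, assume (D2), and put
$$S_{\rm dof}^K(v,w)=(Gv,Gw)_K+\sum_i\chi_i(v)\chi_i(w).$$

(a) The lower bound in (S) holds with $c_0\gtrsim1$.

(b) If $K$ is convex and all its angles are at most $\pi-\gamma$, then $S^K_{\rm dof}$ is robust.

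(c) If $K$ has an angle equal to $\pi$, then $c_1\ge c(K)\,p^{1/2}$ for large $p$.

Since $Gv-\nabla\Pi v\perp\nabla\mathbb P_p$, the choice $S_{\rm dof}^K$ gives
$$a_h^K(v,w)=(Gv,Gw)_K+\sum_i\chi_i(v-\Pi v)\,\chi_i(w-\Pi w).$$
This is the standard form of [8] with the usual dofi-dofi term.

To state the error estimates, put $E_K(w)=\min_{q\in\mathbb P_p}|w-q|_{1,K}$ and
$$\mathrm{err}=|u-u_h|_{1,\Omega}+\Big(\sum_K|u-\Pi u_h|_{1,K}^2\Big)^{1/2},$$
$$E^2=\sum_KE_K(u)^2,\qquad \mathrm{osc}^2=\sum_K\frac{h_K^2}{p^2}\|f-\Pi^0_{p-2}f\|_K^2 .$$

**Theorem 3.** Use $S_\star^K$, or any other robust stabilization.

(a) Let $d\in\{2,3\}$, and let $u|_K\in H^{k+1}(K)$ for every $K$, with an integer $k\ge1$. Then
$$\mathrm{err}\lesssim\Big(\sum_K\eta_K^2\Big)^{1/2},\qquad \eta_K=\frac{h_K^{\min(p,k)}}{p^k}\|u\|_{k+1,K}.$$

(b) Let $d=2$ and assume (D2). With no extra regularity of $u$,
$$E\le \mathrm{err}\lesssim E+\mathrm{osc}.$$

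(c) Fix a mesh as in (b), a number $\lambda>0$ and an integer $k\ge2\lambda$. Suppose that on each cell $f\in H^{k-1}(K)$ and $u=u_0+\sum_zU_z$, where:

- $u_0\in H^{k+1}(K)$;
- $z$ runs over vertices of $K$ such that $K$ lies in a sector with apex $z$ and opening less than $\pi$;
- $U_z\in C^\infty(\mathbb R^2\setminus\{z\})$, and $|D^jU_z(x)|\le C_j|x-z|^{\lambda-j}$ for $|x-z|\le1$ and all $j$.

Then $\mathrm{err}\le Cp^{-2\lambda}$, with $C$ independent of $p$.

With Theorem 1, part (a) removes both the stabilization hypothesis and the edge condition from the theorem of [1]. It also extends that theorem to three dimensions. Part (c) covers the corner singularities $r^\lambda\sin\lambda\theta$. This doubled rate was observed in [1, §6.2] but not proved there.

**Scope.** Theorem 2 makes no claim for the dofi-dofi form without the term $(Gv,Gw)_K$, which is the variant tested in [1]. In three dimensions we keep the standard degrees of freedom, but our face spaces differ from the usual "enhanced" ones.

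## 3. Tools

### Standard facts

On a cell $K$, put $\varepsilon=h_K/p$. If $D$ is the cell, one of its faces, or the boundary of either, put
$$\|w\|_{\varepsilon,D}^2=\varepsilon^{-1}\|w\|_D^2+\varepsilon|w|_{1,D}^2 ,$$
with derivatives tangential to $D$.

Now let $D$ be a cell or, for $d=3$, a face. After scaling, $D$ is uniformly Lipschitz and uniformly bi-Lipschitz equivalent to a ball. Its Poincaré, trace and extension constants therefore depend only on $\gamma$; see [6]. In particular, if $H$ denotes harmonic extension into $K$,
$$|Hg|_{1,K}\simeq[g],\qquad \|w\|_{\partial D}\lesssim\|w\|_{\varepsilon,D}. \tag{1}$$

Extension to a cube and the Babuška–Suri estimates ([9]; see [1, Lemma 4.2]) give the following. For $w\in H^m(D)$ and $n\ge0$, there is $q\in\mathbb P_n$ with
$$|w-q|_{j,D}\lesssim h_K^{\min(n+1,m)-j}(n+1)^{j-m}\|w\|_{m,D},\qquad 0\le j\le m. \tag{2}$$
In particular,
$$\|w-\Pi_n^0w\|_D\lesssim \frac{h_K}{n+1}|w|_{1,D}. \tag{3}$$

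For $d=2$, let $\ell=|\partial K|$, and let $\hat g_n$ be the normalized Fourier coefficients of $g$ in arclength. Parseval's identity and Cauchy–Schwarz give
$$[g]^2=2\int_0^{\ell/2}\|g(\cdot+s)-g\|_{\partial K}^2\,\frac{ds}{s^2}\simeq\sum_n|n||\hat g_n|^2\lesssim\|g\|_{\partial K}\|g'\|_{\partial K}. \tag{4}$$
For piecewise polynomial $g$, the squared norm under the integral is piecewise polynomial in $s$. So for $d=2$, the form $S^K_\star$ can be evaluated in closed form.

### A boundary-layer lifting

Let $x_0$ be the centre of the ball or disc of $D$. Write $x=x_0+\rho(y-x_0)$ with $y\in\partial D$ and $0\le\rho\le 1$. For $g\in H^1(\partial D)$, define $R_Dg(x)=\rho^pg(y)$.

Since $(y-x_0)\cdot n\simeq h_K$, we have $dx\simeq h_K\rho^{\dim D-1}d\rho\,dy$ and
$$|\nabla R_Dg|\lesssim\rho^{p-1}\big(|\nabla_{\partial D}g|+\varepsilon^{-1}|g|\big).$$
Integrating in $\rho$ gives
$$\|R_Dg\|_{\varepsilon,D}^2\lesssim\varepsilon\|g\|_{\varepsilon,\partial D}^2,\qquad\text{and hence}\qquad |Hg|_{1,K}\le|R_Kg|_{1,K}\lesssim\|g\|_{\varepsilon,\partial K}. \tag{5}$$

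### A polynomial right inverse of the divergence

The next lemma uses the regularized Poincaré operator of Costabel and McIntosh [10], which was applied to $p$-robust error estimators in [11]. To show that its constant depends only on $\gamma$, we give a Fourier proof in the manner of Durán [12].

**Lemma 4.** Let $\tau\in L^2(K)^d$ with $q=\operatorname{div}\tau\in\mathbb P_{p-2}$. There is $\sigma\in\mathbb P_{p-1}^d$ with $\operatorname{div}\sigma=q$ and $\|\sigma\|_K\lesssim\|\tau\|_K$.

*Proof.* Assume that $h_K=1$ and that the ball in (D1) is $B=B(0,\gamma)$. Fix $\theta\in C_c^\infty(B)$ with integral 1, and put
$$\sigma(x)=\int_B\theta(a)(x-a)\int_0^1t^{d-1}q(tx+(1-t)a)\,dt\,da .$$
Then $\sigma\in\mathbb P_{p-1}^d$, and
$$\operatorname{div}\sigma=\int_B\theta(a)\int_0^1\partial_t\big(t^dq(tx+(1-t)a)\big)\,dt\,da=q.$$
We have $\sigma_j=x_jw_\theta-w_{a_j\theta}$, where
$$w_\psi(x)=\int_0^1t^{d-1}\int_B\psi(a)\,q(tx+(1-t)a)\,da\,dt.$$
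Since $|x|\le1$ on $K$, it suffices to prove, for $\psi\in C_c^\infty(B)$, that
$$\|w_\psi\|_K\le M\|\tau\|_K,\qquad M=\sup_{|\xi|=1}\int_0^\infty|\hat\psi(s\xi)|\,ds .$$

Extend $\tau$ by zero. By (D1), replacing $q$ by the distribution $\operatorname{div}\tau$ on $\mathbb R^d$ does not change the inner integral when $x\in K$. Make this replacement, and restrict $t$ to $(\delta,1-\delta)$. This defines $w^\delta\in L^2(\mathbb R^d)$, and $w^\delta\to w_\psi$ uniformly on $K$ as $\delta\to0$. With $s=1/t$,
$$\widehat{w^\delta}(\xi)=\int_{1/(1-\delta)}^{1/\delta}\hat\psi((1-s)\xi)\;i\xi\cdot\hat\tau(s\xi)\,ds .$$
Apply Cauchy–Schwarz with the measure $|\xi||\hat\psi((1-s)\xi)|\,ds$, whose mass is at most $M$. Then substitute $\eta=s\xi$:
$$\int|\widehat{w^\delta}|^2\le M\int|\hat\tau(\eta)|^2\int_1^\infty s^{-d-1}|\eta|\,\big|\hat\psi\big((s^{-1}-1)\eta\big)\big|\,ds\,d\eta\le M^2\int|\hat\tau|^2 .$$
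The last step uses $s^{-d-1}\le s^{-2}$ and the variable $1-s^{-1}$. Let $\delta\to0$. ∎

### Approximation near a convex corner

**Lemma 5.** Let $d=2$.

(i) For $\phi\in H^1(K)$, we have $E_K(\phi)\lesssim\|\nabla\phi-G\phi\|_K$.

(ii) Let $K$ lie in a parallelogram $Q$ with vertex $z$, and put $r=|x-z|$. For $m\ge1$ and $p\ge2m-1$,
$$\|w-\Pi^0_{p-1}w\|_K\le Cp^{-m}\|r^{m/2}D^mw\|_Q .$$
The constant depends only on $m$ and on the bi-Lipschitz constant of an affine map from $Q$ to the unit square.

*Proof.* (i) Let $\tau=(G\phi-\nabla\phi)^\perp$, where $\perp$ is rotation by $\pi/2$. Its divergence lies in $\mathbb P_{p-2}$. Take $\sigma$ from Lemma 4. The polynomial field $(G\phi)^\perp-\sigma$ is divergence-free, so it equals $(\nabla q)^\perp$ for some $q\in\mathbb P_p$. Then $|\phi-q|_{1,K}=\|\tau-\sigma\|_K\lesssim\|\tau\|_K$.

(ii) We may take $Q=(0,1)^2$ and $z=0$. On $(0,1)$, for $n+1\ge m$, the Legendre expansion gives [13, Ch. 3]
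$$\|w-\Pi_n^0w\|^2\le\frac{(n+1-m)!}{(n+1+m)!}\int_0^1(x(1-x))^m|w^{(m)}|^2 .$$
Apply this in each variable with $n=\lfloor(p-1)/2\rfloor$, and use $x_1,x_2\le r$. The tensor-product projection has total degree at most $p-1$. ∎

## 4. Proof of Theorem 1

We have $\|Gv\|_K\le|v|_{1,K}$ and $[v]\simeq|Hv|_{1,K}\le|v|_{1,K}$.

For the converse, apply Lemma 4 to $\tau=\nabla v$. The field $\nabla v-\sigma$ is divergence-free. It is therefore orthogonal to $\nabla(v-Hv)$, because $v-Hv\in H_0^1(K)$. Since $\sigma\in\mathbb P_{p-1}^d$,
$$\begin{aligned}|v|_{1,K}^2&=(\nabla v,\sigma)_K+(\nabla v,\nabla v-\sigma)_K\\&=(Gv,\sigma)_K+(\nabla Hv,\nabla v-\sigma)_K\ \lesssim\ \big(\|Gv\|_K+[v]\big)\,|v|_{1,K}.\end{aligned}$$
∎

## 5. Proof of Theorem 2

Scale so that $h_K=1$. By (D1) and (D2), the number of edges is bounded and their lengths are $\simeq1$.

Let $L_n$ be the Legendre polynomials. Let $\xi_j$ and $\omega_j$, $0\le j\le p$, be the Gauss–Lobatto nodes and weights on $[-1,1]$. We use these classical facts [14]:

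- The quadrature rule is exact on $\mathbb P_{2p-1}$.
- For $g\in\mathbb P_p$, we have $\|g\|^2\le\sum_j\omega_jg(\xi_j)^2$ and $\|g'\|\lesssim p^2\|g\|$.
- $\omega_0=\omega_p=2/(p(p+1))$, and $\omega_j\lesssim p^{-1}(1-\xi_j^2)^{1/2}$ for $0<j<p$.

### Part (a)

By Theorem 1, it suffices to bound $[v]^2$ by the sum of the squared nodal values. On $\partial K$, write $v=\sum_zv(z)\varphi_z+\sum_eb_e$. Here $\varphi_z$ is the nodal basis function of the vertex $z$, and $b_e$ is supported on the edge $e$.

We have $\|\varphi_z\|_{\partial K}\lesssim p^{-1}$ and $\|\varphi_z'\|_{\partial K}\lesssim p$. Thus $[\varphi_z]\lesssim1$ by (4).

View $b=b_e$ on $[-1,1]$, and put $b_j=b(\xi_j)$. Expansion in the polynomials $(1-x^2)L_n'$, $1\le n<p$, and exactness of the rule give
$$\|b'\|^2\le p^2\int_{-1}^1\frac{b^2}{1-x^2}=\sum_{0<j<p}\frac{p^2\omega_j}{1-\xi_j^2}\,b_j^2 .$$
Also $\|b\|^2\le\sum_{0<j<p}\omega_jb_j^2$. These inequalities bound $\sum n^2|\hat b_n|^2$ and $\sum|\hat b_n|^2$. Apply Stein–Weiss interpolation of weighted $\ell^2$ spaces to the linear map $(b_j)\mapsto(\hat b_n)_{n\ne0}$. It yields
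$$[b]^2\simeq\sum_n|n||\hat b_n|^2\lesssim\sum_{0<j<p}\frac{p\,\omega_j}{(1-\xi_j^2)^{1/2}}\,b_j^2\lesssim\sum_j b_j^2 .$$
Summing over the boundedly many vertices and edges proves (a).

### Part (b)

Let $v\in V(K)$ with $\Pi v=0$. Then
$$|(\nabla v,\nabla\phi)_K|\le E_K(\phi)\,|v|_{1,K}\qquad\text{for all }\phi\in H^1(K). \tag{6}$$
We must show that $\sum_i\chi_i(v)^2\lesssim|v|_{1,K}^2$.

**Step 1: the moments.** We claim that
$$\|v\|_K\lesssim p^{-1}|v|_{1,K}. \tag{7}$$
For $p=1$ this is Poincaré's inequality. For $p\ge2$, the mean of $v$ is zero, so we can solve $-\Delta\phi=v$ with homogeneous Neumann data. Convexity gives $|\phi|_{2,K}\le\|v\|_K$ [15, Ch. 3]. Now (6) and (2) give (7).

There are at most $p^2$ moments, and each is bounded by $|K|^{-1/2}\|v\|_K$. By (7), their squares sum to $\lesssim|v|_{1,K}^2$.

**Step 2: the nodal values.** Put $\theta_j=\arccos\xi_j$. These are the zeros in $[0,\pi]$ of $y=\sin^{3/2}\theta\,L_p'(\cos\theta)$, which solves
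$$y''+\Big((p+\tfrac12)^2-\frac{3}{4\sin^2\theta}\Big)y=0 .$$
Between consecutive zeros, $\int y'^2\le(p+\frac12)^2\int y^2$. By Wirtinger's inequality, the $\theta_j$ are at least $\pi/(p+\frac12)$ apart.

For $g\in\mathbb P_p$, put $T(\theta)=g(\cos\theta)$. The one-dimensional Sobolev inequality near each $\theta_j$, together with $\|T'\|\le p\|T\|$, gives
$$\sum_jg(\xi_j)^2\lesssim p\|T\|_{(0,\pi)}^2+p^{-1}\|T'\|_{(0,\pi)}^2\le2p\int_{-1}^1\frac{g^2}{\sqrt{1-x^2}} .$$
It therefore remains to prove, for each vertex $z$ and with $r=|x-z|$, that
$$\int_{\partial K}r^{-1/2}v^2\lesssim p^{-1}|v|_{1,K}^2. \tag{8}$$

**Step 3: a weighted trace inequality.** Let $\Sigma\supset K$ be the infinite sector spanned by $K$ at $z$. Its opening $\alpha$ satisfies $1\lesssim\alpha\le\pi-\gamma$. By (D1) and (D2), $K$ coincides with $\Sigma$ in a disc about $z$ of radius $r_0\gtrsim1$. Fix a smooth cutoff $\zeta(r)$ that is supported in this disc and equals 1 for $r\le r_0/2$.

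Put $A=\|r^{-1/2}v\|_K$. For $W=\zeta v$, integration by parts along each ray gives
$$\int_0^\infty W^2r^{-1/2}\,dr=-4\int_0^\infty W\,\partial_rW\,r^{1/2}\,dr.$$
Hence $\int_Kr^{-3/2}v^2\lesssim A\|v\|_{1,K}$. Apply the trace inequality $W^{1,1}(K)\to L^1(\partial K)$ to $r^{-1/2}v^2$, and use (7):
$$\int_{\partial K}r^{-1/2}v^2\lesssim A\,|v|_{1,K}. \tag{9}$$

**Step 4: weighted duality.** We show that $A\lesssim p^{-1}|v|_{1,K}$. Put $f_1=v/r$ on $K$ and $f_1=0$ on $\Sigma\setminus K$. Then $\|r^{1/2}f_1\|_\Sigma=A$ and $(f_1,v)_K=A^2$.

We solve $-\Delta\phi=f_1$ in $\Sigma$, with homogeneous Neumann data, by Kondratiev's method. Put $t=\log r$ and $\phi=e^{t/2}\psi$. On the strip $\mathbb R\times(0,\alpha)$ the equation becomes
$$-\big((\partial_t+\tfrac12)^2+\partial_\theta^2\big)\psi=e^{3t/2}f_1 .$$
The right side has $L^2$ norm $A$. Take the Fourier transform in $t$ and the cosine series in $\theta$. The symbol is $\nu^2-(\frac12+i\xi)^2$, where $\nu=n\pi/\alpha\in\{0\}\cup[1,\infty)$. Its modulus is at least $\frac14(1+\nu^2+\xi^2)$. So there is a solution with $\|\psi\|_{H^2}\lesssim A$, that is,
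$$\sum_{j=0}^2\|r^{j-3/2}D^j\phi\|_\Sigma\lesssim A .$$

The function $\zeta\phi$ has zero normal derivative on $\partial K$. It satisfies $-\Delta(\zeta\phi)=f_1-f_0$, where
$$f_0=(1-\zeta)f_1+2\nabla\zeta\cdot\nabla\phi+\phi\Delta\zeta,\qquad\|f_0\|_K\lesssim A .$$
Green's formula holds for smooth test functions that vanish near $z$. These are dense in $H^1(K)$, and $\|r^{-1/2}w\|_K\lesssim\|w\|_{1,K}$ by Sobolev embedding. The formula therefore holds for $v$:
$$A^2=(\nabla(\zeta\phi),\nabla v)_K+(f_0,v)_K .$$

The cell $K$ lies in the rhombus $Q\subset\Sigma$ with vertex $z$, angle $\alpha$ and side $1/\sin\alpha\lesssim1$. Lemma 5, with part (ii) applied to the components of $\nabla(\zeta\phi)$ and $m=1$, gives
$$E_K(\zeta\phi)\lesssim p^{-1}\|r^{1/2}D^2(\zeta\phi)\|_\Sigma\lesssim p^{-1}A .$$
By (6) and (7), $A^2\lesssim p^{-1}A|v|_{1,K}$. Together with (9), this proves (8) and hence (b).

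### Part (c)

Here constants may depend on $K$. After a similarity, two edges of $K$ are $[-a,0]$ and $[0,1]$ on the $x$-axis. Let $n=\lfloor p/2\rfloor$. Put $g=(1-x)^n-(1-x)^{2n}$ on $[0,1]$, and $g=0$ on the rest of $\partial K$. By (1) and (4), $v=Hg\in V(K)$ and $q=\Pi v$ are bounded in $H^1(K)$, uniformly in $p$.

Let $q_j$ be the orthonormal Legendre coefficients of $q$ on $I=(-a,1)$. On a fixed small neighbourhood of 0 in $I$,
$$\|q''\|^2\le C\sum_{j\le p}j^4q_j^2\le Cp^3\sum_jj\,q_j^2\le Cp^3\|q\|_{H^{1/2}(I)}^2\le Cp^3.$$
So the functions $Q_p(y)=q(y/n)$ have second derivatives bounded in $L^2(-1,1)$. Moreover, $g(y/n)$ converges uniformly on $[-1,1]$ to $g_\infty(y)=(e^{-y}-e^{-2y})\mathbf 1_{y>0}$.

The gaps between the angles $\theta_j$ are $O(1/p)$, by interlacing with the zeros of $L_p$. Each fixed subinterval of $(-1,1)$ therefore contains at least $cp^{1/2}$ rescaled nodes when $p$ is large.

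Suppose that $S^K_{\rm dof}(v-q,v-q)=o(p^{1/2})$ along a subsequence. Then every subinterval contains nodes $y_p$ with $Q_p(y_p)-g_\infty(y_p)\to0$. Hence $Q_p$ is bounded in $H^2(-1,1)$, and a further subsequence converges in $C^1$. Its limit agrees with $g_\infty$ on a dense set, and so everywhere. This is impossible, because $g_\infty\notin C^1$. Since $v-q\in\ker\Pi$ is bounded in $H^1(K)$, part (c) follows. ∎

## 6. Proof of Theorem 3 in two dimensions

The next lemma holds for $d=2$ and $d=3$. It combines the usual Strang argument with the interpolant of [1, Lemma 4.3].

**Lemma 6.** Let $q_K\in\mathbb P_p$ for each $K$. Let $g$ be the trace of an element of $V_h$ on $\bigcup_K\partial K$. For a robust stabilization,
$$\mathrm{err}^2\lesssim\mathrm{osc}^2+\sum_K\big(|u-q_K|_{1,K}^2+|H(g-q_K)|_{1,K}^2\big).$$

*Proof.* Define $v_h\in V_h$ by $v_h|_K=q_K+H(g-q_K)$, and put $y=u_h-v_h$. Since $a_h^K(q_K,y)=(\nabla q_K,\nabla y)_K$,
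$$\sum_Ka_h^K(y,y)=\ell_h(y)-(f,y)+\sum_K\Big((\nabla(u-q_K),\nabla y)_K-a_h^K(v_h-q_K,y)\Big).$$
We have $|\ell_h(y)-(f,y)|\lesssim\mathrm{osc}\,|y|_{1,\Omega}$. This follows from orthogonality and (3) if $p\ge2$, and from Poincaré's inequality if $p=1$.

The lower bound in (S) gives $|w|_{1,K}^2\lesssim a_h^K(w,w)$ on $V(K)$. Also $|u-\Pi u_h|_{1,K}\le|u-q_K|_{1,K}+|q_K-u_h|_{1,K}$. Cauchy–Schwarz and the triangle inequality now yield
$$\mathrm{err}^2\lesssim\mathrm{osc}^2+\sum_K\big(|u-q_K|_{1,K}^2+a_h^K(v_h-q_K,v_h-q_K)\big). \tag{10}$$
The upper bound in (S) finishes the proof. ∎

### Part (a)

Choose $q_K$ by (2), and put $w_K=u-q_K$. Then $|w_K|_{j,K}\lesssim\varepsilon^{1-j}\eta_K$ for $j=0,1,2$. By (1), and since $\Delta q_K\in\mathbb P_{p-2}$,
$$\|w_K\|_{\varepsilon,\partial K}\lesssim\eta_K,\qquad \varepsilon\|f-\Pi^0_{p-2}f\|_K\le\varepsilon\|\Delta w_K\|_K\lesssim\eta_K. \tag{11}$$

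On an edge $e$, let $Jw\in\mathbb P_p$ agree with $w$ at the endpoints and satisfy $(Jw)'=\Pi^0_{p-1}w'$. Then $\|w-Jw\|_e\lesssim|e|p^{-1}\|w'\|_e$ [13, Ch. 3]. Since $|e|\le h_K$,
$$\|Jw\|_{\varepsilon,e}\lesssim\|w\|_{\varepsilon,e}. \tag{12}$$

The function $u$ is continuous, so $g=Ju$ is admissible in Lemma 6. On $\partial K$ we have $g-q_K=Jw_K$. By (5), (12) and (11), $|H(g-q_K)|_{1,K}\lesssim\eta_K$. This proves (a), without using the number of edges or a lower bound on their lengths. ∎

### Part (b)

The bound $E\le\mathrm{err}$ is immediate. For the upper bound, we correct the jumps of $\Pi u$ by walking around each vertex, as in [11, 16]. For simplicial finite elements, local and global best approximations are compared in [17, 18].

For an edge $e=[z,z']$, write $g_{z,e}(t)=g(z+t(z'-z))$. Put $\|\phi\|_*^2=\int_0^1\phi^2\,dt/t$. The description of traces on polygons [15, Theorem 1.5.2.3] gives
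$$N_K(g)^2:=\sum_e\|g_{z,e}\|_{H^{1/2}(0,1)}^2+\sum_z\|g_{z,e}-g_{z,e'}\|_*^2\ \simeq\ [g]^2+h_K^{-1}\|g\|_{\partial K}^2 .$$
In the first sum, $z$ is either endpoint of $e$. In the second, $e$ and $e'$ are the two edges of $K$ at $z$. The constants are uniform: by (D1) and (D2), the scaled boundary is uniformly bi-Lipschitz equivalent, by an edgewise affine map, to one of finitely many regular polygons.

Put $q_K=\Pi u$ and $w_K=u-q_K$, so that $N_K(w_K)\lesssim E_K(u)$. Put $E_z^2=\sum_{\bar K\ni z}E_K(u)^2$.

**Step 1: one vertex.** List the cells at $z$ in order as $K_1,\dots,K_m$, with $K_i$ between the edges $e_{i-1}$ and $e_i$. If $z$ is interior, then $e_m=e_0$. Otherwise $e_0$ and $e_m$ lie on $\partial\Omega$. Condition (D1) bounds the angles from below, so $m\lesssim1$.

Let $a_i=(w_{K_i})_{z,e_{i-1}}$ and $b_i=(w_{K_i})_{z,e_i}$. In the differences $a_{i+1}-b_i$ and $b_m-a_1$, the function $u$ cancels or vanishes. These differences therefore lie in $\mathbb P_p$.

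Set $A_1=0$ if $z$ is interior. Set $A_1=a_1$, which lies in $\mathbb P_p$, if $z\in\partial\Omega$. Define polynomials in $\mathbb P_p$ by
$$B_i=A_i,\quad A_{i+1}=B_i+a_{i+1}-b_i\quad(1\le i<m),\qquad B_m=A_1+b_m-a_1 .$$
Telescoping gives $B_m-A_m=\sum_{i=1}^m(b_i-a_i)$. Hence, for every $i$,
$$\|A_i\|_{H^{1/2}}+\|B_i\|_{H^{1/2}}+\|A_i-B_i\|_*\lesssim E_z. \tag{13}$$
In particular $A_i(0)=B_i(0)$.

Write $C_{z,K_i,e_{i-1}}=A_i$ and $C_{z,K_i,e_i}=B_i$. By construction, $C_{z,K,e}-(w_K)_{z,e}$ is the same for the two cells sharing an interior edge $e$. It vanishes on boundary edges.

**Step 2: blending.** On each edge $e=[z,z']$ of $K$, define
$$(\delta_K)_{z,e}(t)=(1-t)\,C_{z,K,e}(t)+t\,C_{z',K,e}(1-t).$$
Then $\delta_K$ is continuous on $\partial K$ and edgewise in $\mathbb P_{p+1}$. By (13), $N_K(\delta_K)\lesssim\sum_{z\in \bar K}E_z$. The function
$$g^*=q_K+\delta_K=u+(\delta_K-w_K)$$
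is single-valued on the edges, continuous, and zero on $\partial\Omega$.

**Step 3: lowering the degree.** Map $e$ to $(-1,1)$, and let $c_e$ be the coefficient of $L_{p+1}$ in $g^*$. Then $c_eL_{p+1}=\delta_K-\Pi_p^0\delta_K$. We have $\|L_{p+1}\|\simeq p^{-1/2}$ and $\|\phi-\Pi_p^0\phi\|\lesssim p^{-1/2}\|\phi\|_{H^{1/2}}$. Hence $|c_e|\lesssim N_K(\delta_K)$.

Let $\beta_e=L_{p+1}-L_{p-1}$ on $e$, extended by zero. It vanishes at the endpoints of $e$, and $\beta_e'=(2p+1)L_p$. So (4) gives $[\beta_e]\lesssim1$.

The function $g=g^*-\sum_ec_e\beta_e$ is edgewise in $\mathbb P_p$, and is admissible in Lemma 6. It satisfies $[g-q_K]\lesssim\sum_{z\in\bar K}E_z$. By (1) and finite overlap, $\sum_K|H(g-q_K)|_{1,K}^2\lesssim E^2$. This proves (b). ∎

### Part (c)

By (2), both $\mathrm{osc}$ and $E_K(u_0)$ are $O(p^{-k})$. By (b) and Lemma 5(i), it suffices to show that $\|w-\Pi^0_{p-1}w\|_K\le Cp^{-2\lambda}$ for each component $w$ of $\nabla U_z$. We use the cutoff argument of Babuška and Suri [9].

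Choose a parallelogram $Q\supset K$ with vertex $z$. Let $\kappa$ be smooth, equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. Split $w=w_1+w_2$ with $w_1=\kappa(p^2r)w$. Since $|w|\le Cr^{\lambda-1}$, we have $\|w_1\|_Q\le Cp^{-2\lambda}$.

Fix an integer $m>2\lambda$. On $Q$ we have $|D^mw_2|\le Cr^{\lambda-1-m}\mathbf 1_{r\ge p^{-2}}$. Thus $\|r^{m/2}D^mw_2\|_Q\le Cp^{m-2\lambda}$. Lemma 5(ii), applied to $w_2$, gives the claim for $p\ge 2m-1$. The remaining degrees are absorbed into $C$. ∎

## 7. Three dimensions

### The space

Finite element spaces on triangulated faces have been used for fixed $p$, for example in [19]. We use a subspace that carries only the standard virtual element degrees of freedom.

Triangulate each face $F$ by joining its vertices to the centre of its disc. Let $X(F)$ be the continuous piecewise polynomials of degree $p$ on this triangulation. Put
$$Z(F)=\{\phi\in X(F)\cap H_0^1(F):\ \Pi^0_{p-2}\phi=0\},$$
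$$W(F)=\{w\in X(F):\ (\nabla w,\nabla \phi)_F=0\ \text{ for all }\phi\in Z(F)\}.$$
Then $X(F)=W(F)\oplus Z(F)$. Integration by parts shows that $\mathbb P_p(F)\subset W(F)$.

The standard face degrees of freedom are the nodal values on $\partial F$ and the moments against $\mathbb P_{p-2}(F)$. Their common kernel in $X(F)$ is $Z(F)$. All their values are attained in $X(F)$, for two reasons.

- If $g$ is continuous and edgewise in $\mathbb P_p$, then $R_Fg$ is a homogeneous polynomial of degree $p$ in $x-x_0$ on each triangle. Hence $R_Fg\in X(F)$.
- The functions in $(1-\rho)\mathbb P_{p-2}\subset X(F)\cap H_0^1(F)$ realize arbitrary moments, since $1-\rho>0$ in $F$.

So these degrees of freedom are unisolvent on $W(F)$. Define
$$V(K)=\{v\in H^1(K):\ \Delta v\in\mathbb P_{p-2},\ v|_{\partial K}\text{ continuous},\ v|_F\in W(F)\text{ for all faces }F\},$$
with the usual cell moments as the remaining degrees of freedom. This space contains $\mathbb P_p$. Its traces are explicit piecewise polynomials, so $\Pi$, $G$ and $S_\star^K$ are computable. Section 4 proves Theorem 1 for this space as well.

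### Proof of Theorem 3(a) for $d=3$

Let $I_F:X(F)\to W(F)$ be the projection along $Z(F)$. It preserves boundary values and is orthogonal in the $H^1(F)$ seminorm. By (3), or by Friedrichs' inequality if $p=1$, we have $\|w-I_Fw\|_F\lesssim\varepsilon|w|_{1,F}$. Hence
$$\|I_Fw\|_{\varepsilon,F}\lesssim\|w\|_{\varepsilon,F}. \tag{14}$$
The mesh assumptions bound the number of faces and edges of each cell. They also make $\varepsilon$ comparable on cells that share a face.

Take $q_K$ and $w_K$ as in (11), which also holds for $d=3$. The trace theorem from $H^2(\mathbb R^3)$ to $H^1$ of a line gives, on each edge of $K$,
$$|w_K|_{1,e}\lesssim|w_K|_{2,K}+h_K^{-1}|w_K|_{1,K}\lesssim\varepsilon^{-1}\eta_K .$$
By (1) and (11), $\|w_K\|_{\partial F}\lesssim\|w_K\|_{\varepsilon,F}\lesssim\eta_K$. Therefore
$$\varepsilon\|w_K\|_{\varepsilon,\partial F}^2\lesssim\eta_K^2. \tag{15}$$

Set $g=0$ on boundary faces. For an interior face $F$, choose one adjacent cell $K$ and set
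$$g|_F=q_K+I_FR_FJw_K\in W(F).$$
On every edge $g=Ju$, so $g$ is continuous and admissible in Lemma 6. By (14), (5), (12) and (15), $\|g-q_K\|_{\varepsilon,F}\lesssim\eta_K$. With (11), this gives $\|g-u\|_{\varepsilon,F}\lesssim\eta_K$.

On the boundary of any cell, $g-q_K=(g-u)+w_K$. So (5) and (11) give
$$\sum_K|H(g-q_K)|_{1,K}^2\lesssim\sum_K\|g-q_K\|_{\varepsilon,\partial K}^2\lesssim\sum_K\eta_K^2 .$$
Lemma 6 completes the proof. ∎

**Remark (a variant without singular integrals).** For $d=2$ or $3$, define
$$B(v)=\|Gv\|_K^2+\|v\|_{\varepsilon,\partial K}^2,\qquad S^K(v,v)=\min_{q\in\mathbb P_p}B(v-q).$$
This quadratic form needs only integrals of polynomials. If $\Pi v=0$, then Theorem 1, (1) and (5) give $|v|_{1,K}^2\le|v-q|_{1,K}^2\lesssim B(v-q)$ for every $q\in\mathbb P_p$. So $c_0\gtrsim1$, and (10) holds. Also $a_h^K(v,v)\le2|v|_{1,K}^2+\|v\|_{\varepsilon,\partial K}^2$. Both proofs of Theorem 3(a) bound $\|g-q_K\|_{\varepsilon,\partial K}$, so Theorem 3(a) holds for this stabilization too.
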